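\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\uh}{\mathord{\upharpoonright}}
\newcommand{\ol}{\overline}
\newcommand{\F}{\mathcal F}
\newcommand{\SB}{\Sigma^0_3(B)}

\begin{document}

\title[Turing reducibility on intervals]{Complexity of Turing reducibility on intervals of the r.e.\ degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity, under computable reducibility, of Turing reducibility on an arbitrary interval of r.e.\ degrees. For r.e.\ sets $A<_TB$, the preorders that reduce to Turing reducibility on the r.e.\ sets between $A$ and $B$ are exactly the $\SB$ preorders. The reduction can be made to preserve joins in the case of an upper semilattice, and both joins and meets in the case of a distributive lattice. If $A$ is computable, it can also send a greatest element to the degree of $B$. The case $A=\emptyset$, $B=\emptyset'$, without lattice operations, is the $\Sigma^0_4$-completeness theorem of Ianovski, Miller, Ng and Nies.
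\end{abstract}

\maketitle

\section{Introduction}

One can measure the difficulty of comparing objects of some kind by asking which other comparisons it can simulate. A binary relation $R$ on $\omega$ is \emph{computably reducible} to a binary relation $S$ if some computable function $g$ satisfies $xRy\leftrightarrow g(x)\,S\,g(y)$ for all $x,y$. A preorder is \emph{complete} for a class if it belongs to the class and every preorder in the class reduces to it. This demands much more than $m$-completeness of the set of pairs, because a single choice of $g(x)$ has to be right for all $y$ at once.

\subsection*{Completeness}
Montagna and Sorbi \cite{MS} proved that the preorder of an effectively inseparable r.e.\ Boolean algebra is $\Sigma^0_1$-complete. Andrews and Sorbi \cite{AS} extended this to effectively inseparable lattices, and even to each of their nontrivial intervals. Higher in the arithmetical hierarchy, Ianovski, Miller, Ng and Nies \cite{IMNN} used effectively inseparable Boolean algebras to show that almost inclusion and weak truth-table reducibility on r.e.\ sets are $\Sigma^0_3$-complete. By a separate priority argument they proved that Turing reducibility on r.e.\ sets is a $\Sigma^0_4$-complete preorder \cite[Theorem 5.1]{IMNN}. That theorem does not say where in the r.e.\ degrees the complexity occurs, nor whether the reduction can respect joins and meets. We address both points.

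\subsection*{Intervals}
For r.e.\ sets $A\le_TB$ let $[A,B]=\{e: A\le_TW_e\le_TB\}$.

\begin{definition}
An \emph{effective embedding} of a preorder $\preceq$ on $\omega$ into $[A,B]$ is a computable function $g\colon\omega\to[A,B]$ such that
\[x\preceq y\iff W_{g(x)}\le_TW_{g(y)}.\]
\end{definition}

We say that $\preceq$ \emph{presents} an upper semilattice, or a lattice, if its quotient partial order is one and the operations are induced by computable functions $\vee$, or $\vee$ and $\wedge$, on $\omega$. The embedding \emph{preserves joins} if $W_{g(x\vee y)}\equiv_TW_{g(x)}\oplus W_{g(y)}$. It \emph{preserves meets} if every set, r.e.\ or not, that is computable in both $W_{g(x)}$ and $W_{g(y)}$ is computable in $W_{g(x\wedge y)}$.

\begin{theorem}\label{thm:main}
Let $A<_TB$ be r.e.\ sets. A preorder $\preceq$ embeds effectively into $[A,B]$ if and only if it is $\SB$. In that case, if $\preceq$ presents an upper semilattice, the embedding can be chosen to preserve joins. If $\preceq$ presents a distributive lattice, it can be chosen to preserve joins and meets.
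\end{theorem}

\begin{theorem}\label{thm:top}
Suppose in addition that $A$ is computable and that $\preceq$ has a greatest element $1$. Then each of these embeddings can be chosen so that $W_{g(1)}\equiv_TB$.
\end{theorem}

Thus the complexity of a nontrivial interval depends only on the double jump of its top. In particular, the interval is $\Sigma^0_4$-complete exactly when its top is high$_2$ (Corollary~\ref{cor:jump}).

The hypotheses cannot be dropped. Some finite lattices do not embed into the r.e.\ degrees at all \cite{LS}. By Lachlan's nonsplitting theorem \cite{La75}, there are intervals into which the four-element Boolean algebra has no embedding that preserves joins and the top. Finally, a least element cannot in general be sent to the degree of $A$, because $\{x:W_{g(x)}\le_TA\}$ is always $\Sigma^0_3(A)$.

\subsection*{Earlier work on embeddings}
Sacks \cite{Sa} proved that the r.e.\ degrees are dense, and Robinson \cite{Ro} embedded every countable partial order into every nontrivial interval. Slaman \cite{Sl} embedded the four-element Boolean algebra as a lattice into every such interval, and Downey \cite{Do} extended this to distributive lattices. For embeddings that preserve the top of an interval $[\emptyset,B]$, see Lachlan \cite{La80} and Ambos-Spies, Ding and Fejer \cite{ADF}. These theorems concern isomorphism types, and do not supply computable reductions from undecidable preorders. The class $\SB$ enters through the theorem of Yates \cite{Ya} that $\{e:W_e\equiv_TB\}$ is an $m$-complete $\SB$ set. Nies, Shore and Slaman \cite{NSS} later coded $\SB$ sets by parameters below $B$.

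Our proofs do not rely on these results, but they adapt several known ideas. The passage to a quotient of the free Boolean algebra follows \cite{MS} and \cite[Section 4]{IMNN}. False $\Sigma^0_3$ witnesses are defeated by repeatedly discarding markers, as in \cite{Ya} and \cite[Section 5]{IMNN}. We use the coding and preservation strategies of Sacks, and Lachlan's device of reporting a double injury to the intended infimum \cite{La66}. To combine them we keep the steps of a tree construction on a stack, in the spirit of the true stage method. Our general reference is Soare \cite{So}.

\section{Preliminaries}\label{sec:prelim}

We write $S\uh n$ for $S\cap[0,n)$. A computation has \emph{use at most $u$} if it queries each component of its oracle only below $u$. Let $\F$ be the Boolean algebra of clopen subsets of $2^\omega$, with its usual effective coding. We write $\ol X$ for the complement of $X$, and $[w]$ for the cylinder given by a string $w$.

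\begin{fact}\label{fact:upper}
Let $A\le_TB$ be r.e. The relation $W_x\le_TW_y\le_TB$ and the set $[A,B]$ are $\SB$.
\end{fact}

\begin{proof}
The relation says that there are functionals $\Phi,\Psi$ with $\Phi^B=W_y$ and $\Psi^{\Phi^B}=W_x$. Both equations are $\Pi^0_2(B)$. For $[A,B]$, let $x$ be an index of $A$.
\end{proof}

This gives the ``only if'' part of Theorem~\ref{thm:main}. The rest follows from a statement about $\F$.

\begin{theorem}\label{thm:BA}
Let $A<_TB$ be r.e.\ and let $I$ be a $\SB$ ideal of $\F$. There is a uniformly r.e.\ family $(V_X)_{X\in\F}$ with $A\le_TV_X\le_TB$ such that for all $X,Y\in\F$:
\begin{enumerate}
\item[(i)] $V_X\le_TV_Y$ if and only if $X-Y\in I$;
\item[(ii)] $V_{X\cup Y}\equiv_TV_X\oplus V_Y$;
\item[(iii)] every set computable in both $V_X$ and $V_Y$ is computable in $V_{X\cap Y}$.
\end{enumerate}
If $A$ is computable, we can also achieve $V_{2^\omega}\equiv_TB$.
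\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:top} from Theorem~\ref{thm:BA}]
Let $\preceq$ be a $\SB$ preorder, and put $P_x=\{G\subseteq\omega:x\in G\}\in\F$. Let $I$ be generated by the sets $P_x-P_y$ with $x\preceq y$, together with the sets
\[P_{x\vee y}-(P_x\cup P_y),\qquad (P_x\cap P_y)-P_{x\wedge y},\qquad \ol{P_1}\]
if joins, meets, or the greatest element, respectively, are to be preserved. Then $I$ is $\SB$, and $x\mapsto P_x$ respects the order and the chosen operations modulo $I$.

Suppose $x\not\preceq y$. Then some $G\in P_x-P_y$ belongs to no generator. If meets are not involved, take $G=\{z:z\not\preceq y\}$. For a distributive lattice, take a prime filter that contains $x$ but not $y$. Hence $P_x-P_y\notin I$. It now suffices to let $g(x)$ be an index of $V_{P_x}$.
\end{proof}

\section{Every interval is complete for its level}\label{sec:main}

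In this section we prove Theorem~\ref{thm:BA} except for its last sentence. Fix computable enumerations $(A_s)$ and $(B_s)$.

\subsection{Requirements and a high-level description}
We build r.e.\ sets $E$ and $C$. A number that enters $C$ receives a \emph{colour}, which is a binary string. A colour $w$ \emph{lies in} $X\in\F$ if $w0^\omega\in X$. Let $C_X$ be the set of elements of $C$ whose colour lies in $X$, and put
\[V_X=A\oplus E\oplus C_X.\]
Then (ii) is automatic. We will make $E,C\le_TB$ and meet the following requirements:
\begin{align*}
\mathsf P&:\quad Z\in I\ \to\ C_Z\le_TE;\\
\mathsf N&:\quad X\notin I\ \to\ C_X\not\le_TV_{\ol X};\\
\mathsf M_e&:\quad \Phi^{V_X}=\Psi^{V_Y}=g\text{ is total}\ \to\ g\le_TV_{X\cap Y}.
\end{align*}
Here $e$ runs through the tuples $(X,Y,\Phi,\Psi)$. The $\mathsf M_e$ give (iii). Requirements $\mathsf P$ and $\mathsf N$, applied to $X-Y$, give (i).

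Since $I$ is $\SB$, there is a computable sequence of clopen sets $Z_n$ and functionals $\Gamma_n$ with
\[I=\{Z_n:\Gamma_n^B\text{ is total}\}.\]
Let $(X_k,\Theta_k)$ list each pair of a clopen set and a functional infinitely often. From now on a colour is a string $w$ with $[w]\subseteq X_{|w|}$. We write $X_w=X_{|w|}$, $\Theta_w=\Theta_{|w|}$ and $U_w=V_{\ol{X_w}}$. Note that $w$ does not lie in $\ol{X_w}$.

Call $n$ \emph{relevant} to $w$ if $n\le|w|$ and $[w]\subseteq Z_n$. Call $w$ \emph{void} if $\Gamma_n^B$ is total for some relevant $n$. Every void $w$ has $[w]\in I$. Moreover,
\begin{equation}\label{eq:void}
\text{if $Z\in I$, then almost all colours that lie in $Z$ are void.}
\end{equation}
If $X\notin I$, then for each large $k$ some $[w]\subseteq X$ with $|w|=k$ is not in $I$. So $\mathsf N$ follows from the requirements
\[\mathsf N_w:\quad w\text{ is not void}\ \to\ \Theta_w^{U_w}\ne C_{X_w}.\]

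The steps of the construction are kept on a stack. Steps that rest on wrong information about $A$ or $B$ may be removed, and $E$ registers the removals. Among the steps that remain, each node on the true path will account for only finitely many.

A node working for $\mathsf N_w$ appoints followers one after another, waits for each to be realized by a computation, and enumerates one when $B$ permits. If this went on forever, $A$ would compute $B$. For the sake of $\mathsf P$, the node suspends its followers by a \emph{block} when a relevant $\Gamma_n^B$ seems to be defined on a long enough initial segment. A true block tells $E$ that these followers will not enter $C$. A false block is removed when $B$ changes, and the followers revive. No node has to guess whether $w$ is void: each colour is tried at infinitely many levels, and if $w$ is not void then some attempt is never truly blocked.

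Below the infinitary outcome of $\mathsf M_e$, followers are realized only when the two sides of $\mathsf M_e$ agree. A follower that $C_{X\cap Y}$ does not see injures at most one side. If a change in $A$ then destroys the other side, the follower is removed from the stack, so that $E$ learns of the double injury.

\subsection{Records}
The \emph{nodes} are the binary strings, written with Greek letters. We use $\sqsubseteq$ for the initial segment relation. Write $\alpha<\beta$, and call $\alpha$ \emph{stronger}, if $\alpha$ is a proper initial segment of $\beta$ or lies to the left of $\beta$, where $0$ is left of $1$. This is a linear order, and the extensions of any node form an interval. Computably assign a colour to each level of the tree, using each colour infinitely often. A node has the colour of its level.

The \emph{stack} is a finite sequence of \emph{records}, initially empty. Each stage creates exactly one record and places it on top. We identify a record with the stage that creates it, so records increase from bottom to top. The \emph{height} $h(r)\le r$ is the number of records below $r$. Each record has a node $\rho(r)$, with $|\rho(r)|\le h(r)$, and has the colour of that node. A record is either a \emph{follower}, a \emph{realization} of a lower follower with the same node, a \emph{block}, or \emph{idle}.

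To \emph{cut at} $r$ is to remove $r$ and all records above it, and to enumerate them into $E$. Nothing else enters $E$. A record that is never removed is \emph{permanent}. Let $\sigma_r$ be the stack at the end of stage $r$. It remains an initial segment of the stack until $r$ is removed.

In a stack $\sigma$, a record $q$ \emph{cancels} a lower record $r$ if $\rho(q)<\rho(r)$, or if $\rho(q)=\rho(r)$ and $q$ is a block. A record is \emph{live in $\sigma$} if nothing in $\sigma$ cancels it. A follower is \emph{realized in $\sigma$} if $\sigma$ contains a realization of it. Unqualified, these terms refer to the current stack. A cancelled record stays on the stack, and may become live again after a cut.

\subsection{Formal construction}
Stage $s$ has two parts.

\smallskip\noindent\emph{Revision.}
Apply the first applicable rule below, to the lowest possible record on the stack. Repeat until no rule applies.
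\begin{itemize}
\item[(R1)] If $A_s\uh h(r)\ne A_r\uh h(r)$, cut at $r$.
\item[(R2)] If a follower $l$ is in $C$ and is not realized, cut at $l$.
\item[(R3)] If $q$ is a live block and $B_s\uh h(q)\ne B_q\uh h(q)$, cut at $q$.
\item[(R4)] If $t$ is a live realization of $l\notin C$ and $B_s\uh h(l)\ne B_t\uh h(l)$, cut at the record just above $t$, if there is one. Enumerate $l$ into $C$ with the colour of $t$. We say that $t$ \emph{fires} and that $l$ \emph{enters under} $t$.
\end{itemize}
This terminates, since each application shortens the stack or enumerates one of its followers.

\smallskip\noindent\emph{Creation.}
Let $h$ be the number of records now on the stack. We run computations for $s$ steps with the current oracles, and we consider only those with use at most $h$.

Define a node $\delta_s$ of length $h$ by recursion. Given its initial segment $\beta$ of length $e$, let $c$ be the number of records on the stack whose node extends $\beta0$. Put $\delta_s(e)=0$ if the two sides of $\mathsf M_e$ converge and agree on all $z\le c$. Otherwise put $\delta_s(e)=1$.

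A node $\alpha$ of colour $w$ \emph{requires attention} if it has no live block and one of the following holds.
\begin{itemize}
\item[(a)] $\alpha$ has a live follower, and for some $n$ relevant to $w$, $\Gamma_n^B(z)$ converges for all $z\le|\alpha|$.
\item[(b)] $\alpha\sqsubseteq\delta_s$, and $\alpha$ has a live unrealized follower $l$ with $\Theta_w^{U_w}(l)=0$.
\item[(c)] $\alpha\sqsubseteq\delta_s$, each proper initial segment of $\alpha$ of colour $w$ has a live block, and each live follower of $\alpha$ is realized and not in $C$.
\end{itemize}
If some $\alpha\le\delta_s$ requires attention, take the strongest and put $\rho(s)=\alpha$. The record $s$ is a block, a realization of $l$, or a follower, according as (a), (b) or (c) is the first clause that holds. If there is no such $\alpha$, then $s$ is idle and $\rho(s)=\delta_s$.

In every case $\rho(s)\le\alpha$ for each $\alpha$ that requires attention. Unless $s$ is a block, $\rho(s)\sqsubseteq\delta_s$.

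\subsection{Verification}
A record that is live in a stack is live in each initial segment that contains it. We use this without further mention.

\begin{lemma}\label{lem:nest}
A node has at most one live unrealized follower. If $t$ realizes $l$ and $l<q<t$ are on the stack, then $\rho(q)>\rho(l)$.
\end{lemma}

\begin{proof}
The first statement follows from (c). For the second, $l$ is live and unrealized in the stack below $t$. So $\rho(q)\ge\rho(l)$. Suppose that equality holds. Then $q$ is not a block, as $l$ is live. It is not a follower, by (c). It is not a realization, since it would realize $l$. It is not idle, since an idle $q$ has $|\rho(q)|=h(q)>h(l)\ge|\rho(l)|$.
\end{proof}

\begin{lemma}\label{lem:causes}
If $r$ is removed at stage $s$, then one of the following occurs at that stage:
\begin{enumerate}
\item[(i)] $A_s\uh h(r)\ne A_r\uh h(r)$;
\item[(ii)] {\rm(R2)} is applied to a follower that is live and unrealized in $\sigma_r$;
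\item[(iii)] {\rm(R3)} is applied to a block that is live in $\sigma_r$;
\item[(iv)] a realization $q<r$ that is live in $\sigma_r$ fires.
\end{enumerate}
\end{lemma}

\begin{proof}
The cases correspond to the rule that removes $r$. For (R1), note that the rule applied to no record of $\sigma_r$ at the end of stage $r$. For (R2), let $l\le r$ be the follower, and let $t$ be the realization under which it entered. Then $t$ was removed in the present revision, before $r$. So $r<t$. As $l$ is live and unrealized below $t$, it is so in $\sigma_r$. The other two cases are immediate.
\end{proof}

\begin{lemma}\label{lem:infinite}
There is a permanent record of each height.
\end{lemma}

\begin{proof}
Suppose this holds for the heights below $h$. Choose a stage by which those permanent records have been created, each has fired if it ever does, and $A\uh h$ and $B\uh h$ have settled. A record of height $h$ created after that stage is never the subject of a cut by (R1) or (R3). If it is a follower, no realization of it fires, so (R2) does not apply either. The record just below it does not fire. So it is permanent. If no earlier record of height $h$ is permanent, such a record will be created.
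\end{proof}

Let $\Pi$ be the infinite stack of permanent records. A \emph{permanent stage} is a stage whose record is permanent. At such a stage $p$, the stack after the revision is the part of $\Pi$ below $p$. Its length tends to infinity with $p$. Hence every true computation is seen at almost all permanent stages.

\begin{lemma}\label{lem:correct}
\begin{enumerate}
\item[(i)] If a block is live in $\Pi$, the computations $\Gamma_n^B(z)$ that caused its creation are correct.
\item[(ii)] If a realization $t$ of $l$ is live in $\Pi$ and never fires, then $B_t\uh h(l)=B\uh h(l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The record is live at the end of the revision at every later permanent stage. So (R3), respectively (R4), does not apply to it at those stages.
\end{proof}

\begin{lemma}\label{lem:protect}
Let $r$ be permanent.
\begin{enumerate}
\item[(i)] $A\uh h(r)$ and $E\uh r$ do not change after stage $r$.
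\item[(ii)] If $x<r$ enters $C$ after stage $r$, it enters under a permanent realization $t\ge r$, which at that moment is the top of the stack. The follower of $t$ is at most $x$ and is live in $\sigma_r$. In particular $\rho(t)\le\rho(r)$.
\item[(iii)] If $x$ enters under $r$, every number below $r$ that enters $C$ later is less than $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (R1) and the definition of $E$. In (ii), $x$ is on the stack below $r$, so it is permanent. By (R2), the realization $t$ under which it enters is permanent too. We have $t\ge r$, since firing removes everything above $t$. The follower of $t$ is $x$, which is live in $\sigma_t$ and hence in $\sigma_r$. In (iii), the later number is live in $\sigma_r$ by (ii), whereas $r$ cancels all records strictly between $x$ and $r$ by Lemma~\ref{lem:nest}.
\end{proof}

Define the \emph{true path} $f\in2^\omega$ by recursion. Given its initial segment $\beta$ of length $e$, put $f(e)=0$ if infinitely many permanent records have a node extending $\beta0$, and $f(e)=1$ otherwise.

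\begin{lemma}\label{lem:path}
Let $\alpha\sqsubset f$.
\begin{enumerate}
\item[(i)] Only finitely many permanent records have a node $\le\alpha$.
\item[(ii)] Infinitely many permanent records have a node extending $\alpha$, and $\alpha\sqsubseteq\delta_p$ at infinitely many permanent stages $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\alpha|$. By the inductive hypothesis and the definition of $f$, infinitely many permanent records have a node extending $\alpha$, and only finitely many have a node stronger than $\alpha$. Each permanent block cancels a previously live follower with the same node. So infinitely many of the former records are not blocks, which gives (ii).

Suppose that infinitely many permanent records have node $\alpha$. At most one of them is idle. Above the last permanent record with a stronger node, none of them is a block: such a block would be live in $\Pi$, and $\alpha$ would not require attention at any later permanent stage. So $\alpha$ has infinitely many permanent followers. Fix one of them, $p$, above which no permanent record has a stronger node. All permanent records with node $\alpha$ from $p$ on are live in $\Pi$. By (c), each follower of $\alpha$ that is live in $\Pi$ is realized in $\Pi$ and is not in $C$. Hence no realization with node $\alpha$ that is live in $\Pi$ ever fires.

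Call $t>p$ \emph{good} if
\begin{itemize}
\item $t$ is a realization with node $\alpha$,
\item no record of $\sigma_t$ above $p$ has a node stronger than $\alpha$, and
\item $A_t\uh h(t)=A\uh h(t)$.
\end{itemize}
Suppose a good record $t$ is removed. A record that is live in $\sigma_t$ either has node $\alpha$, or is at most $p$ and so permanent. In $\sigma_t$ the node $\alpha$ has no live block, and by Lemma~\ref{lem:nest} it has no live unrealized follower. So only case (iv) of Lemma~\ref{lem:causes} can occur. The realization $q<t$ that fires lies above $p$, because $p$ is a permanent follower. Hence $q$ is good.

It follows that the least good record that fires, if there is one, is permanent and therefore live in $\Pi$. We have ruled this out. So no good record fires, and every good record is permanent and live in $\Pi$. By Lemma~\ref{lem:correct}(ii),
\[B_t\uh h(l)=B\uh h(l)\quad\text{whenever $t$ is good and realizes $l$.}\]
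The set of good records is computable in $A$. It contains all permanent realizations with node $\alpha$ above $p$, so these heights $h(l)$ are unbounded. Thus $B\le_TA$, a contradiction.
\end{proof}

Consequently, for $\alpha\sqsubset f$, at almost every permanent stage $\alpha$ does not require attention, and the live records with node $\le\alpha$ are exactly those that are live in $\Pi$.

\begin{lemma}\label{lem:belowB}
$E\le_TB$ and $C\le_TB$.
\end{lemma}

\begin{proof}
Say that $r$ is \emph{certified at $s$} if, at the end of stage $s$, it is on the stack, all records above it have nodes $>\rho(r)$, and $A_s,B_s$ agree with $A,B$ below $h(r)$. This relation is computable in $B$.

We claim that a certified $r$ is permanent. Case (i) of Lemma~\ref{lem:causes} is impossible. The records that are live in $\sigma_r$ have nodes $\le\rho(r)$, so they are live at the end of stage $s$. Rules (R3) and (R4) do not apply to them then, and will not apply later, since $B\uh h(r)$ has settled. This excludes (iii) and (iv). A follower that is live and unrealized in $\sigma_r$ is unrealized at the end of stage $s$, and so is not yet in $C$. No later realization of it can fire. This excludes (ii).

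Now let $\alpha\sqsubset f$ be the first node of its colour on $f$. There are infinitely many such $\alpha$. At a large permanent stage $p$ with $\alpha\sqsubseteq\delta_p$, the node $\alpha$ does not require attention, so it has a live block or a live follower. Hence the last permanent record with node $\le\alpha$ has height at least $|\alpha|$. That record is certified at all large permanent stages. Therefore $x\notin E$ if and only if $x\in\sigma_r$ for some certified $r$. As $E$ is r.e., $E\le_TB$.

A record in $E$ can enter $C$ only before it is removed. For a permanent $x$, use $B$ to find a permanent $r>x$ with $B_r\uh h(x)=B\uh h(x)$. By Lemma~\ref{lem:protect}(ii), after stage $r$ the number $x$ could enter only under a realization $t\ge r$ of $x$, and no such $t$ fires. So $C\le_TB$.
\end{proof}

Suppose that $w$ is not void. Only finitely many $n$ are relevant to $w$, and none of these $\Gamma_n^B$ is total. By Lemma~\ref{lem:correct}(i), no sufficiently long node of colour $w$ has a block that is live in $\Pi$. Let $\alpha_w$ be the shortest node of colour $w$ on $f$ that has no block live in $\Pi$.

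\begin{lemma}\label{lem:N}
Each $\mathsf N_w$ is met.
\end{lemma}

\begin{proof}
Let $w$ be non-void. At large permanent stages $p$ with $\alpha_w\sqsubseteq\delta_p$, both (b) and (c) fail for $\alpha_w$. By the choice of $\alpha_w$, the failure of (c) means that it has a follower $l$, live in $\Pi$, which is unrealized in $\Pi$ or belongs to $C$.

In the first case $l\notin C$ by (R2). Since (b) fails, $\Theta_w^{U_w}(l)$ does not converge to $0$.

In the second case $l$ entered under a permanent $t$, which is live in $\Pi$. Suppose another number $x<t$ enters after stage $t$. It does so under a permanent $t'>t$. Lemma~\ref{lem:nest}, applied to $x<t<t'$, gives $\rho(t')<\rho(t)$, which is impossible. The entry of $l$ does not change $U_w$. By Lemma~\ref{lem:protect}(i), the computation $\Theta_w^{U_w}(l)=0$ from stage $t$ is final, while $l\in C_{X_w}$.
\end{proof}

The next two proofs are worded so that they also apply in Section~\ref{sec:top}.

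\begin{lemma}\label{lem:P}
If $Z\in I$ then $C_Z\le_TE$.
\end{lemma}

\begin{proof}
Let $F$ be the set of followers that are live in $\Pi$ and whose colour lies in $Z$. We first show that $F$ is finite. By \eqref{eq:void} it suffices to show that $F$ has no member of void colour, and only finitely many of each other colour.

Suppose $l\in F$ has void colour. While $l$ is live, its node has no live block. So this node requires attention through (a) at almost all permanent stages $p$. But then $p$ cancels $l$, a contradiction.

Let $w$ be non-void. Only finitely many permanent records have a node $\le\alpha_w$. Those with a node to the right of $\alpha_w$ are cancelled in $\Pi$, by Lemma~\ref{lem:path}(ii). At almost all permanent stages $\alpha_w$ has no live block, so by (c) no proper extension of $\alpha_w$ of colour $w$ receives a follower. Thus $F$ is finite.

The node of a member of $F$ is not to the right of $f$, so it is $\le\alpha$ for some $\alpha\sqsubset f$. By Lemma~\ref{lem:path}(i), the members of $F$ have finitely many permanent realizations. Let $x$ exceed all of these. If $x\in E$, we decide whether $x\in C_Z$ by waiting until $x$ is removed. Otherwise use $E$ to find a permanent $r>x$ such that $F$ contains every follower $l\le x$ that is live in $\sigma_r$ and whose colour lies in $Z$. By Lemma~\ref{lem:protect}(ii), $x$ does not enter $C_Z$ after stage $r$.
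\end{proof}

\begin{lemma}\label{lem:M}
Each $\mathsf M_e$ is met.
\end{lemma}

\begin{proof}
Suppose $\Phi^{V_X}=\Psi^{V_Y}=g$ is total. Let $\beta\sqsubset f$ have length $e$. If $f(e)=1$, the number $c$ associated with $\beta$ is bounded along the permanent stages. Then $\beta1\sqsubseteq\delta_p$ for only finitely many permanent $p$, contrary to Lemma~\ref{lem:path}(ii). So $\gamma=\beta0$ lies on $f$. Let $r_0$ exceed all permanent records with node $\le\gamma$.

Given $z$, search with oracle $V_{X\cap Y}$ for a permanent $r>r_0$ and a number $u\le h(r)$ such that
\begin{itemize}
\item $\rho(r)$, and the nodes of at least $z$ records below $r$ in $\sigma_r$, extend $\gamma$;
\item at stage $r$, both $\Phi^{V_X}(z)$ and $\Psi^{V_Y}(z)$ converge to the same value $y$, with use at most $u$;
\item no number below $u$ enters $C_{X\cap Y}$ after stage $r$.
\end{itemize}
The search succeeds, by Lemma~\ref{lem:path}(ii) applied to $\gamma$ and because the true computations eventually appear. We show that $y=g(z)$.

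Let $x_1,\dots,x_n$ be the numbers below $u$ that enter $C$ after stage $r$, in order of entry. If $n=0$ we are done by Lemma~\ref{lem:protect}(i). Otherwise let $x_i$ enter under $t_i$. By Lemma~\ref{lem:protect}(ii), the $t_i$ are permanent, $r\le t_1\le\dots\le t_n$, and $\gamma<\rho(t_i)\le\rho(r)$. Hence $\gamma\sqsubseteq\rho(t_i)\sqsubseteq\delta_{t_i}$. So at stage $t_i$ both computations on $z$ converge, with use at most $h(t_i)$, to a common value $y_i$. Since $x_1$ enters after stage $t_1$, we have $y_1=y$.

Fix $i$ and put $t=t_i$. Let $t^+$ be the least $t_j>t$, or $\infty$ if there is none. We claim that each $x<t$ that enters $C$ at a stage in $(t,t^+]$ enters under $t$. If $x$ enters no later than $x_i$, it enters under a permanent record $\ge t$. This record must be $t$, because $t$ is the top of the stack when $x_i$ enters. If $x$ enters later, then $x<x_i$ by Lemma~\ref{lem:protect}(iii), so $x=x_j$ for some $j>i$. It enters after stage $t_j$, whence $t_j<t^+$ and $t_j=t$. This proves the claim.

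All these $x$ therefore have the colour of $x_i$, which does not lie in both $X$ and $Y$. By Lemma~\ref{lem:protect}(i), one of the two computations from stage $t$ survives through stage $t^+$, and forever if $t^+=\infty$. Hence $y=y_1=\dots=y_n=g(z)$.
\end{proof}

This proves Theorem~\ref{thm:BA} apart from its last sentence, and with it Theorem~\ref{thm:main}. We record some consequences. Say that one interval \emph{reduces} to another if a computable function maps the first into the second and both preserves and reflects $\le_T$.

\begin{cor}\label{cor:jump}
Let $A<_TB$ and $A_0<_TB_0$ be r.e.\ sets.
\begin{enumerate}
\item[(i)] An equivalence relation is computably reducible to $\equiv_T$ on $[A,B]$ if and only if it is $\SB$.
\item[(ii)] $[A_0,B_0]$ reduces to $[A,B]$ if and only if $B_0''\le_TB''$.
\item[(iii)] Every $\Sigma^0_4$ preorder embeds effectively into $[A,B]$ if and only if $B''\equiv_T\emptyset'''$.
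\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from Fact~\ref{fact:upper} and Theorem~\ref{thm:main}, since an equivalence relation is a symmetric preorder.

Next, every $\Sigma^0_3(B_0)$ preorder is $\SB$ if and only if $B_0''\le_TB''$. For the nontrivial direction, consider the preorder whose only nontrivial relations are $2x\preceq2x+1$ for $x\in B_0'''$. If it is $\SB$, then $B_0'''\le_1B'''$, so $B_0''\le_TB''$. Taking $B_0=\emptyset'$ gives (iii).

If $[A_0,B_0]$ reduces to $[A,B]$, then by Theorem~\ref{thm:main} every $\Sigma^0_3(B_0)$ preorder is $\SB$. Conversely, suppose $B_0''\le_TB''$. Extend $\le_T$ on $[A_0,B_0]$ to $\omega$ by relating each other number only to itself. This preorder is $\Sigma^0_3(B_0)$ by Fact~\ref{fact:upper}, so it embeds effectively into $[A,B]$.
\end{proof}

\section{Preserving the greatest element}\label{sec:top}

We now prove the last sentence of Theorem~\ref{thm:BA}. We may assume $A=\emptyset$. Enumerate $B$ so that exactly one new number $m_s$ enters at each stage $s$.

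\subsection{Requirements}
We make $E\oplus C\equiv_TB$. We keep $\mathsf P$ and the $\mathsf M_e$, and replace $\mathsf N_w$ by
\[\mathsf N'_w:\quad w\text{ is not void}\ \to\ \Theta_w^{U_w}\ne B.\]
These requirements give $B\not\le_TV_{\ol X}$ for $X\notin I$. Since $B\le_TC_X\oplus V_{\ol X}$, they imply $\mathsf N$.

Records now also serve as coding markers for $B$. A follower marks the point from which its node preserves computations. As in the Sacks splitting theorem, the node that protects a marker chooses its colour.

\subsection{Formal construction}
A record is \emph{open} when created, and may later be \emph{closed}. The \emph{rank} of an open record is the number of open records below it.

\smallskip\noindent\emph{Revision.}
If the stack has no open record of rank $m_s$, do nothing. Otherwise call this record $x$. As long as there is a live record $q\ge x$ that is not a realization, cut at the lowest such $q$. If $x$ survives, then the top record $t$, being live, is a realization. In that case enumerate $x$ into $C$ with the colour of $t$, and close all records above $x$. We say that $x$ \emph{enters under} $t$.

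\smallskip\noindent\emph{Creation.}
This is as before, with three changes. In (a), the use of each computation $\Gamma_n^B(z)$ must be at most the number of open records on the stack. Clauses (b) and (c) become:
\begin{itemize}
\item[(b$'$)] $\alpha\sqsubseteq\delta_s$, $\alpha$ has a live follower $l$, and $\Theta_w^{U_w}(z)=B_s(z)$ for all $z\le k$, where $k$ is the number of realizations of $l$ on the stack.
\item[(c$'$)] $\alpha\sqsubseteq\delta_s$, each proper initial segment of $\alpha$ of colour $w$ has a live block, and $\alpha$ has no live follower.
\end{itemize}
So a node now has at most one live follower, which may have many realizations.

\subsection{Verification}
The rank of a record does not change while it is open and on the stack. So a record can enter $C$ only at the stage when its rank enters $B$. In particular it enters at most once, and $C\le_TB$.

\begin{lemma}\label{lem:coding}
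For each $m$, some permanent record has rank $m$ and is never closed. Moreover $E\oplus C\equiv_TB$.
\end{lemma}

\begin{proof}
Once $B\uh(m+1)$ has settled, no open record of rank at most $m$ is removed or closed. Each stage creates an open record, so one of rank $m$ is eventually present. Call it $o_m$. The oracle $B$ can find $o_m\ge m$, and the permanent records up to $o_m$ are those of $\sigma_{o_m}$. Hence $E\le_TB$.

Conversely, given $m$, use $E\oplus C$ to find a stage $s$ at whose end there is an open record $x\notin E$ of rank $m$, such that no number $\le x$ enters $C$ after stage $s$. Suppose that $s'>s$ is least with $m_{s'}\le m$. At stage $s'$ the open record of rank $m_{s'}$ is at most $x$, so it survives and enters $C$. This is a contradiction. Thus $B(m)=B_s(m)$.
\end{proof}

So $\Pi$ is infinite, and the number of open records tends to infinity along the permanent stages. Every true computation is therefore again seen at almost all permanent stages.

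\begin{lemma}\label{lem:transfer}
A realization is removed only together with its follower. Lemma~\ref{lem:protect} and Lemma~\ref{lem:correct}{\rm(i)} hold for the present construction.
\end{lemma}

\begin{proof}
Let $t$ realize $l$, and suppose a cut is made at a live non-realization $q$ with $l<q<t$. As $l$ is live in $\sigma_t$ and $q$ is live, $\rho(l)\le\rho(q)\le\rho(t)=\rho(l)$. But then $q$ is not a block, since it would cancel $l$. It is not a follower, by (c$'$). It is not idle, since its node would be too long. This proves the first statement.

When $x$ enters under $t$, the stack is $\sigma_t$, and the follower $l$ of $t$ is live in it. All live records $\ge x$ are realizations, so $l<x$. Hence if $x$ is permanent, so are $l$ and $t$. This gives part (ii) of Lemma~\ref{lem:protect}. Part (i) is clear. Part (iii) holds because the records above $x$ are closed when $x$ enters.

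Let $q$ be a block that is live in $\Pi$ and was created with rank $k$. Suppose $s>q$ is least with $m_s<k$. Until then $q$ is open, so the open record $x$ of rank $m_s$ lies below $q$. Since $q$ is permanent, $x$ survives and enters under a permanent $t$. But $q$ is live in $\sigma_t$, so the revision would have cut it. Hence $B_q\uh k=B\uh k$, which gives Lemma~\ref{lem:correct}(i).
\end{proof}

Define the true path $f$ as before.

\begin{lemma}\label{lem:path2}
Lemma~\ref{lem:path} holds for the present construction.
\end{lemma}

\begin{proof}
The first paragraph of its proof is unchanged. Suppose that infinitely many permanent records have node $\alpha$, and let $w$ be the colour of $\alpha$. As before, at most one of them is idle, and none is a block above the last permanent record with a stronger node. So $\alpha$ has a follower $l$ that is live in $\Pi$ and has infinitely many realizations. By Lemma~\ref{lem:transfer}, all realizations of $l$ are permanent. They form a computable sequence $t_0<t_1<\cdots$.

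By Lemma~\ref{lem:protect}(ii), a number below $t_k$ that enters $C$ after stage $t_k$ does so under a permanent record $\ge t_k$ with node $\le\alpha$. This node equals $\alpha$, because $l$ is live in $\Pi$. So the number has colour $w$, and its entry does not change $U_w$. Therefore the computation $\Theta_w^{U_w}(k)$ seen at stage $t_k$ is final. By (b$'$), $B_{t_j}(k)=B_{t_k}(k)$ for all $j\ge k$. Thus $B$ is computable, a contradiction.
\end{proof}

For non-void $w$, the node $\alpha_w$ exists as before. At large permanent stages $p$ with $\alpha_w\sqsubseteq\delta_p$, both (b$'$) and (c$'$) fail for it. So it has a live follower with a fixed number $k$ of realizations, and $\Theta_w^{U_w}$ does not agree with $B$ on all $z\le k$. Hence $\mathsf N'_w$ is met.

The proofs of Lemmas~\ref{lem:P} and~\ref{lem:M} use only the rules of creation, the nodes $\alpha_w$, Lemmas~\ref{lem:protect} and~\ref{lem:path}, and the fact that true computations are seen at almost all permanent stages. They apply unchanged, with (c$'$) in place of (c). This completes the proofs of Theorems~\ref{thm:BA} and~\ref{thm:top}.

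\begin{cor}
Every $\Sigma^0_4$ Boolean algebra with computable operations embeds effectively into the r.e.\ degrees, preserving joins and meets and sending $1$ to $\mathbf0'$.
\end{cor}

This applies in particular to the effectively inseparable $\Sigma^0_4$ Boolean algebras. So Turing reducibility also contains the kind of algebra that accounts for the completeness results in \cite[Section 4]{IMNN}.

\section{Discussion and open questions}

Theorem~\ref{thm:main} settles which preorders, upper semilattices and distributive lattices embed effectively into a given interval. We have not determined exactly when the endpoints can be prescribed. For the top, Theorem~\ref{thm:top} covers computable $A$, and the nonsplitting theorem shows that some hypothesis on $A$ is needed. Robinson's splitting theorem \cite{Ro} suggests the following.

\begin{question}
Does Theorem~\ref{thm:top} hold whenever $A$ is low?
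\end{question}

For the bottom, the existence of nonbranching degrees \cite{La66} prevents a general result with meets. Without meets, Fact~\ref{fact:upper} gives a necessary condition.

\begin{question}
Let $A<_TB$ be r.e. Suppose that a $\SB$ preorder presents an upper semilattice with least element $0$, and that $\{x:x\preceq0\}$ is $\Sigma^0_3(A)$. Is there a join-preserving effective embedding into $[A,B]$ that sends $0$ to the degree of $A$?
\end{question}

\end{document}
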